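\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\bulk}[1]{\mathscr B(#1)}
\newcommand{\df}{\mathbin{\&}}

\title[A maximum principle for sums of open sets]{The uniqueness of the smash sum follows from a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cairns proved that, up to null sets, the smash sum is the only way of adding bounded open sets that is monotone, commutative and associative, conserves measure, and respects translations and the symmetries of the cube. We give a short proof. We consider the largest possible failure of the quadrature inequality per unit of added mass, and show by one symmetric rearrangement that it cannot be positive.
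\end{abstract}

\maketitle
\tableofcontents

\section{Sums of open sets and their first properties}

\subsection{The six requirements}

Let $\lambda$ be Lebesgue measure on $\R^d$, and let $\HH$ be the group of signed permutations of the coordinates. A \emph{sum of open sets} assigns an open set $A\oplus B\subseteq\R^d$, not assumed bounded, to each pair of bounded open sets $A,B\subseteq\R^d$. Cairns \cite{cairns} considers the following requirements, for all bounded open $A,B,C$.

\begin{itemize}
\item Monotonicity: $A\subseteq A\oplus B$, and $A\subseteq B$ implies $A\oplus C\subseteq B\oplus C$.
\item Commutativity: $A\oplus B=B\oplus A$.
\item Associativity: $(A\oplus B)\oplus C=A\oplus(B\oplus C)$, provided that $A\oplus B$ and $B\oplus C$ are bounded.
\item Translation invariance: $(A+x)\oplus(B+x)=(A\oplus B)+x$ for $x\in\R^d$.
\item Rotation invariance: $UA\oplus UB=U(A\oplus B)$ for $U\in\HH$.
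\item Conservation of measure: $\lambda(A\oplus B)=\lambda(A)+\lambda(B)$.
\end{itemize}

Write $X\sqsubseteq Y$, and say that $X$ is \emph{essentially contained} in $Y$, if $\lambda(X\setminus Y)=0$. Write $X\approx Y$ if $X\sqsubseteq Y\sqsubseteq X$. The requirements hold \emph{essentially} if they hold with $\sqsubseteq$ and $\approx$ in place of the inclusions and equalities of sets in their conclusions.

The main theorem of \cite{cairns} says that every sum that satisfies the requirements essentially agrees, up to null sets, with the smash sum. We define that sum in Section~\ref{sec:def}, and obtain the theorem in full as Theorem~\ref{main}.

\subsection{Particle models and earlier work}

Diaconis and Fulton \cite{df} added two finite subsets of a lattice by letting the surplus particles walk at random until they reach vacant sites. Levine and Peres \cite{lp} showed that this model, the rotor-router model and the divisible sandpile share a scaling limit, which is the smash sum of open sets. It is a quadrature domain of the kind studied by Sakai \cite{sakai83,sakai84}. Such domains are essentially unique, so the task is to deduce from the requirements that
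\begin{equation}\label{goal}
\int_{A\oplus B}s\le\int_A s+\int_B s\qquad\text{for superharmonic }s.
\end{equation}

The only earlier proof that we know is the one in \cite{cairns}. It transports the mass of $B$ out of $A$ by a solitaire game with four moves. The game is played in rounds, at scales $R_n$ with $\sum R_n^3$ small and $\sum R_n^2=\infty$. The lost mass and the Taylor errors are summed over the rounds, and a second moment estimate shows that the game ends.

We replace this by an extremal argument. Fix a strictly superharmonic $s$, and let $M$ be the worst failure of \eqref{goal} per unit measure of $B$. The failure is additive when $B$ is added piece by piece, so it suffices to estimate it when $B$ is a tiny cube. If $M>0$, one rearrangement of that cube gives a bound better than $M$, which is absurd. No process has to be run, so there are no accumulated errors and no termination proof. We also work directly with the essential requirements, without first modifying the sum.

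Several ingredients come from \cite{cairns}: the inflation inclusion and the three-ball argument below, the rearrangement in Lemma~\ref{exchange} (two of the moves of the game), the material on bulky sets and the smash sum in Section~\ref{sec:sum}, the averaging over $\HH$, the symmetric ``cookie-cutter'' set with its two ways of making progress, and the final smoothing. All are proved here. The new part is the proof of Theorem~\ref{maxprinciple}. Beyond textbook analysis we quote only Sakai's existence theorem. As in \cite{cairns}, it is needed to define the smash sum. It plays no part in showing that any two sums satisfying the requirements agree.

\subsection{Unions and inflations}

From here on, $\oplus$ is a sum that satisfies the requirements essentially, and all summands are bounded open sets. Let $B_r(x)$ be the open ball with centre $x$ and radius $r$, and put $B_r=B_r(0)$. For $t>0$, the \emph{inflation} of a set $X$ is $X^t=\bigcup_{x\in X}B_t(x)$.

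\begin{lemma}\label{basic}
The sum has the following properties.
\begin{itemize}
\item[(a)] If $A\sqsubseteq A'$ and $B\sqsubseteq B'$, then $A\oplus B\sqsubseteq A'\oplus B'$. In particular, $\oplus$ respects $\approx$.
\item[(b)] $A\cup B\sqsubseteq A\oplus B$, and $A\cup B\approx A\oplus B$ if $A$ and $B$ are disjoint.
\item[(c)] $(A\oplus B)^t\sqsubseteq A^t\oplus B^t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $(A\cup A')\oplus B$ essentially contains both $A\oplus B$ and $A'\oplus B$, and has the same finite measure as the latter. So $A\oplus B\sqsubseteq A'\oplus B$. Commutativity takes care of the second summand.

(b) Monotonicity and commutativity give the inclusion. For disjoint sets, its two sides have equal measure.

(c) Since $A\oplus B$ is open, $(A\oplus B)^t$ is the union of the countably many sets $(A\oplus B)+x$ with $x\in\mathbb Q^d\cap B_t$. For each of them, $(A\oplus B)+x\approx(A+x)\oplus(B+x)\sqsubseteq A^t\oplus B^t$.
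\end{proof}

\subsection{The sum is bounded}

\begin{lemma}\label{diameter}
For every $r>0$ we have $B_r\oplus B_r\subseteq B_{5dr}$.
\end{lemma}

\begin{proof}
Let $0\ne y\in B_r\oplus B_r$, and put $t=|y|/2$. The set $B_{r+t}\oplus B_{r+t}$ essentially contains $B_t$ by monotonicity, $B_t(y)$ by Lemma~\ref{basic}(c), and hence $B_t(-y)$ because $-I\in\HH$. These three balls are disjoint, so
\[
3t^d\le 2(r+t)^d\le 2t^de^{dr/t}.
\]
Thus $|y|=2t\le 2dr/\log(3/2)<5dr$.
\end{proof}

An open set that is essentially contained in a closed set is contained in it. So Lemmas~\ref{basic}(a) and~\ref{diameter} show that every $A\oplus B$ is bounded. Hence $\oplus$ is a commutative and associative operation on bounded open sets modulo null sets.

\subsection{Rearranging a sum}

\begin{lemma}\label{exchange}
Let $A,C,K$ be bounded open sets with $C\subseteq A$ and $\lambda(\partial A)=\lambda(\partial C)=0$. Put $E=(C\oplus K)\setminus\overline C$. Then $\lambda(E)=\lambda(K)$ and
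\[
A\oplus K\approx(A\cup E)\oplus(A\cap E).
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{basic}(b) repeatedly. First, $C\oplus K\approx C\cup E\approx C\oplus E$, which gives $\lambda(E)=\lambda(K)$. Adding $A\setminus\overline C$ to both sides gives $A\oplus K\approx A\oplus E$. Finally,
\[
A\oplus E\approx A\oplus(E\setminus\overline A)\oplus(A\cap E)\approx(A\cup E)\oplus(A\cap E).\qedhere
\]
\end{proof}

\section{Quadrature domains and the smash sum}\label{sec:def}

\subsection{Existence and comparison}

Let $w\ge0$ be bounded and measurable. A bounded open set $Q$ is a \emph{quadrature domain} for $w$ if $\{w>0\}\sqsubseteq Q$ and
\[
\int_Q s\le\int_Q sw
\]
for every integrable superharmonic function $s\colon Q\to(-\infty,\infty]$.

\begin{theorem}[Sakai \cite{sakai83,sakai84}]\label{exists}
Let $w$ be bounded and measurable, with $w\ge1$ on a bounded open set and $w=0$ elsewhere. Then $w$ has a quadrature domain.
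\end{theorem}

The next lemma is also due to Sakai. We include the standard argument.

\begin{lemma}\label{compare}
Let $Q,Q'$ be quadrature domains for $w,w'$. If $w\le w'$, then $Q\sqsubseteq Q'$. In particular, $Q\approx Q'$ if $w=w'$.
\end{lemma}

\begin{proof}
Let $G$ be the Newtonian kernel, with $-\Delta G=\delta_0$. The function $u=G*(w-\one_Q)$ is continuous, and $\Delta u=\one_Q-w$ as distributions. Testing with $s=G(x-\cdot)$ gives $u(x)\ge0$. If $x\notin Q$, we may also test with $-s$, so $u(x)=0$. Define $u'$ likewise, and put $v=u'-u$. Then $v\ge0$ outside $Q$, while
\[
\Delta v=(\one_{Q'}-1)+(w-w')\le0\quad\text{in }Q.
\]
By the minimum principle, $v\ge0$ everywhere.

Suppose that a component $V$ of $Q$ contains a point $x\notin Q'$. Then $v(x)=-u(x)\le0$, so $v$ vanishes on $V$ by the strong minimum principle. The display then forces $\one_{Q'}=1$ almost everywhere on $V$. Thus each of the countably many components of $Q$ is essentially contained in $Q'$.
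\end{proof}

\subsection{The smash sum}\label{sec:sum}

For an open set $X$, let $\bulk X$ be the union of all open sets essentially contained in $X$. Countably many of them have the same union, so $\bulk X$ is the largest open set with $\bulk X\approx X$. It lies in $\overline X$. Call $X$ \emph{bulky} if $\bulk X=X$. Each set $\bulk X$ is bulky, and a bulky set contains every open set that it essentially contains.

If $Q$ is a quadrature domain for $w$, then so is $\bulk Q$, as one sees by restricting test functions to $Q$. So each weight in Theorem~\ref{exists} has a bulky quadrature domain, and by Lemma~\ref{compare} it has only one.

\medskip\noindent\textbf{Definition.}
The \emph{smash sum} $A\df B$ is the bulky quadrature domain for $\one_A+\one_B$.

\begin{theorem}\label{satisfies}
The six requirements hold for $\df$.
\end{theorem}

\begin{proof}
Commutativity and the two invariances follow from the uniqueness of the bulky quadrature domain. The test functions $\pm1$ give conservation of measure. The two inclusions in monotonicity hold essentially, by the definition and by Lemma~\ref{compare}, and hence exactly, by bulkiness. Finally, two applications of the quadrature inequality show that each of $(A\df B)\df C$ and $A\df(B\df C)$ is the bulky quadrature domain for $\one_A+\one_B+\one_C$.
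\end{proof}

\section{Proof of uniqueness}

\subsection{The defect}

For a function $s$ that is integrable on $A\oplus B$, define the \emph{defect}
\[
D_s(A,B)=\int_{A\oplus B}s-\int_A s-\int_B s.
\]
Our goal \eqref{goal} is that $D_s(A,B)\le0$ for superharmonic $s$.

By a \emph{cube} we mean an open cube with edges parallel to the axes. Let $A[n]$ be the union of the dyadic cubes of side $2^{-n}$ whose closures lie in $A$. Its boundary is null, its closure is a compact subset of $A$, and $\lambda(A[n])\to\lambda(A)$. We have
\begin{equation}\label{continuity}
D_s(A[n],B),\quad D_s(A,B[n]),\quad D_s(A[n],B[n])\ \longrightarrow\ D_s(A,B).
\end{equation}
Indeed, each of the three approximating sums is essentially contained in $A\oplus B$, and its measure tends to $\lambda(A\oplus B)$. (That monotonicity and conservation imply continuity is familiar from Crandall and Tartar \cite{ct}.)

\subsection{The maximum principle}

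\begin{theorem}\label{maxprinciple}
Let $s$ be smooth on $\R^d$, with $\Delta s<0$ on a compact set $S$. Then $D_s(A,B)\le0$ whenever $A\oplus B\sqsubseteq S$.
\end{theorem}

\begin{proof}
Call a pair $(A,B)$ \emph{admissible} if $A\oplus B\sqsubseteq S$. For such a pair, $A,B\subseteq S$ and
\[
D_s(A,B)=\int_{(A\oplus B)\setminus A}s-\int_B s\le 2\lambda(B)\sup_S|s|.
\]
So there is a least $M\ge0$ such that
\begin{equation}\label{best}
D_s(A,B)\le M\lambda(B)\quad\text{for all admissible }(A,B).
\end{equation}
Suppose that $M>0$. We will prove \eqref{best} with a smaller constant.

\medskip\noindent\emph{Step 1: the constants.}
As $U$ ranges over $\HH$, the average of $(Uy)_i$ is $0$, and the average of $(Uy)_i(Uy)_j$ is $\delta_{ij}|y|^2/d$. Taylor's formula therefore gives, uniformly for $x\in S$ as $y\to0$,
\[
\frac1{|\HH|}\sum_{U\in\HH}s(x+Uy)=s(x)+\frac{\Delta s(x)}{2d}|y|^2+O(|y|^3).
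\]
So there are $c,R>0$ such that
\begin{equation}\label{taylor}
\frac1{|\HH|}\sum_{U\in\HH}s(x+Uy)\le s(x)-c|y|^2\qquad(x\in S,\ |y|\le5dR).
\end{equation}
Put
\[
\eta=\tfrac12\min\{cR^2,\ M/|\HH|\}>0.
\]
Choose $\rho\in(0,R)$ such that $|s(x)-s(y)|\le\eta$ for all $x,y\in S$ with $|x-y|\le\rho$.

\medskip\noindent\emph{Step 2: adding a small cube.}
Let $(A,K)$ be admissible, where $K$ is a cube of diameter at most $\rho$. We claim that
\begin{equation}\label{cube}
D_s(A,K)\le(M-\eta)\lambda(K).
\end{equation}
By \eqref{continuity} we may replace $A$ by $A[n]$, and so assume that $\lambda(\partial A)=0$. Translating $A$, $K$, $S$ and $s$ together, we may also assume that $K$ is centred at $0$. Let
\[
C=B_R\cap\bigcap_{U\in\HH}UA,\qquad E=(C\oplus K)\setminus\overline C.
\]
Here $C$ is Cairns's cookie-cutter set. It lies in $A$ and has null boundary, so Lemma~\ref{exchange} applies. It shows that $\lambda(E)=\lambda(K)$, and that the pair $(A\cup E,A\cap E)$ has essentially the same sum as $(A,K)$. That pair is thus admissible, and \eqref{best} gives
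\begin{equation}\label{reduce}
\int_{A\oplus K}s\le\int_{A\cup E}s+\int_{A\cap E}s+M\lambda(A\cap E)=\int_A s+\int_E(s+M\one_A).
\end{equation}

Both $C$ and $K$ are $\HH$-invariant subsets of $B_R$. Hence $E\sqsubseteq B_{5dR}\setminus C$ by Lemma~\ref{diameter}, and $UE\approx E$ for all $U\in\HH$ by rotation invariance. The last integral in \eqref{reduce} is therefore unchanged if its integrand is replaced by the average
\[
f(y)=\frac1{|\HH|}\sum_{U\in\HH}\bigl(s(Uy)+M\one_A(Uy)\bigr).
\]
A point $y\in B_{5dR}\setminus C$ lies outside $C$ for one of two reasons.
\begin{itemize}
\item $|y|\ge R$. Then \eqref{taylor} gives $f(y)\le s(0)-cR^2+M$.
\item $Uy\notin A$ for some $U\in\HH$. Then one of the indicators vanishes, and \eqref{taylor} gives $f(y)\le s(0)+M-M/|\HH|$.
\end{itemize}
In both cases $f(y)\le s(0)+M-2\eta$. Since $\lambda(E)=\lambda(K)$, and $s(0)\le s+\eta$ on $K$, we obtain
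\[
\int_E(s+M\one_A)=\int_E f\le\bigl(s(0)+M-2\eta\bigr)\lambda(K)\le\int_K s+(M-\eta)\lambda(K).
\]
Together with \eqref{reduce}, this proves \eqref{cube}.

\medskip\noindent\emph{Step 3: adding any set.}
Let $(A,B)$ be admissible. For large $n$, the disjoint cubes $K_1,\dots,K_m$ that make up $B[n]$ have diameter at most $\rho$. Put $T_0=A$ and $T_j=T_{j-1}\oplus K_j$. Then $T_j\approx A\oplus(K_1\cup\dots\cup K_j)\sqsubseteq S$, so each pair $(T_{j-1},K_j)$ is admissible. Their defects telescope, and \eqref{cube} gives
\[
D_s(A,B[n])=\sum_{j=1}^m D_s(T_{j-1},K_j)\le(M-\eta)\lambda(B[n]).
\]
By \eqref{continuity}, $D_s(A,B)\le(M-\eta)\lambda(B)$. As $0\le M-\eta<M$, this contradicts the choice of $M$. Hence $M=0$.
\end{proof}

\subsection{Removing the smoothness assumption}

\begin{theorem}\label{quadrature}
The set $Q=\bulk{A\oplus B}$ is a quadrature domain for $\one_A+\one_B$.
\end{theorem}

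\begin{proof}
The set $Q$ is bounded and contains $A\cup B$. Let $s$ be integrable and superharmonic on $Q$, and extend it by zero. Let $\varphi_k$ be a standard mollifier supported in $B_{1/k}$. As in the classical proof of the weak maximum principle, we perturb by a small quadratic:
\[
s_k(x)=(s*\varphi_k)(x)-|x|^2/k.
\]
These functions are smooth on $\R^d$ and converge to $s$ in $L^1(Q)$.

Fix $n$, and let $S$ be the closure of $A[n]\oplus B[n]$. Choose $t>0$ with $A[n]^t\subseteq A$ and $B[n]^t\subseteq B$. By Lemma~\ref{basic}, the open set $S^t=(A[n]\oplus B[n])^t$ is essentially contained in $A\oplus B$, so $S^t\subseteq Q$. For $k>1/t$, it follows that $s*\varphi_k$ is superharmonic near $S$, and so $\Delta s_k<0$ on $S$. Theorem~\ref{maxprinciple} gives $D_{s_k}(A[n],B[n])\le0$. Let $k\to\infty$, and then let $n\to\infty$ using \eqref{continuity}. We get $D_s(A,B)\le0$, which is the quadrature inequality because $Q\approx A\oplus B$.
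\end{proof}

\subsection{Conclusion}

\begin{theorem}[Cairns]\label{main}
If a sum of open sets $\oplus$ satisfies the six requirements essentially, then $A\oplus B\approx A\df B$ for all bounded open $A,B$. Exactly one sum satisfies the six requirements and takes bulky values, namely $\df$.
\end{theorem}

\begin{proof}
By Theorem~\ref{quadrature}, $\bulk{A\oplus B}$ is a bulky quadrature domain for $\one_A+\one_B$, so it is $A\df B$. Thus $A\oplus B\approx A\df B$, with equality if $A\oplus B$ is bulky. Conversely, $\df$ takes bulky values by definition, and it satisfies the requirements by Theorem~\ref{satisfies}.
\end{proof}

\subsection{Remaining questions}

Cairns \cite{cairns} asks whether uniqueness survives if conservation of measure is replaced by continuity and a rule for adding concentric balls, and whether there is a version on Riemannian manifolds. We do not address either question. For the second, it may help that Step~2 has a margin $\eta$ that does not depend on the cube, which leaves some room for an error in the symmetry of $E$.

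\end{document}
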